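\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Geometric Brownian motion with delay]
{Geometric Brownian motion with delay:\\
the mean square trichotomy from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Appleby, Mao and Riedle showed that a single number decides whether the mean
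square of a geometric Brownian motion with delay and stable drift decays,
converges or grows, and they computed the limiting constants. We give a short,
self-contained proof of their theorem in full. Renewal theory is replaced by
one subtraction, which turns the critical equation into a contraction. All
three cases then follow by summing a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

The standard model for a quantity with a random rate of growth, such as the
price of an asset, is the geometric Brownian motion
\begin{align*}
 dX(t)=bX(t)\,dt+\sigma X(t)\,dW(t)\qquad\text{for }t\ge 0.
\end{align*}
Its mean square is a multiple of $e^{(2b+\sigma^2)t}$, so the long-run
behaviour can be read off from the sign of $2b+\sigma^2$. Memory is built into
the model by letting both coefficients be weighted averages of recent values:
\begin{align}\label{eq.intro}
 dX(t)=\left(\int_{[-\alpha,0]}X(t+u)\,\mu(du)\right)dt
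 +\left(\int_{[-\alpha,0]}X(t+u)\,\nu(du)\right)dW(t),
\end{align}
with finite signed measures $\mu$ and $\nu$. This is the {\em geometric
Brownian motion with delay} of Appleby, Mao and Riedle~\cite{AMR}. Assuming
that the equation without noise is asymptotically stable, they proved that the
three regimes persist, and they identified the threshold and the limits.
Their result is Theorem~\ref{th.main} below.

The proof in \cite{AMR} obtains a renewal equation from a variation of
constants formula of Rei{\ss} et al~\cite{RRG} and the stochastic Fubini
theorem. It estimates the data of that equation by the theory of characteristic
roots, and then quotes one renewal theorem for each regime. In two of the
regimes the main difficulty, the existence of the limit, lies inside the quoted
theorem. Later work has enlarged the class of equations.
Appleby~\cite{App} considers a Volterra equation, Appleby and
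Lawless~\cite{AL} add forcing terms, and Briat~\cite{Bri} characterises
exponential stability in Hilbert spaces. Appleby and Tai~\cite{AT} find exact
asymptotics for systems with delayed diffusion by means of Laplace transforms
and spectral expansions.

In this work we prove the whole of the trichotomy, for arbitrary $\mu$ and
$\nu$, without renewal theorems, transform inversion, characteristic roots or
the stochastic Fubini theorem. We take for granted only the well-posedness of
the equations, integration by parts, It\^o's isometry and basic integration
theory.

We keep from \cite{AMR} the reduction to an equation $y=f+g*y$, which we derive
afresh, and the classical exponential weighting. If $\int\abs{g}<1$, a
geometric series gives the limit of $y$. If $g$ is a probability density with
tail $q$, then $q*y$ is known: it is the primitive of $f$. We may therefore
subtract any multiple of a translate of $q$ from the kernel and move it to the
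forcing term. Once the equation has been iterated often enough, this lowers the
norm of the kernel below one, and the geometric series applies again.

The ingredients of this step have a history. The identity for $q*y$ serves to
identify the limit in Erd\H{o}s, Feller and Pollard~\cite{EFP}. Lower bounds
for convolution powers underlie Stone's decomposition and the coupling proofs
of the renewal theorem, see Asmussen~\cite[Chapter~VII]{Asm}, and
Gabriel~\cite{Gab} uses Doeblin's condition in a related way. Closest to our
argument is the subtraction of a conserved quantity in the entropy method for
age-structured populations, see Perthame~\cite[Chapter~3]{Per}, where a
condition of the type $g\ge\epsilon q$ is imposed, and Gwiazda and
Perthame~\cite{GP}, where further invariants are used. That condition can fail
for \eqref{eq.intro}, since $g$ may vanish on intervals. Our observation is
that no such condition is needed if one subtracts from a convolution power and
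allows the new kernel to change sign.

\section{Preliminaries}

Fix $\alpha\ge0$ and finite signed Borel measures $\mu,\nu$ on $[-\alpha,0]$.
For a bounded Borel function $\chi$ on $[-\alpha,0]$ put
\begin{align*}
 F(\chi):=\int_{[-\alpha,0]}\chi(u)\,\mu(du),\qquad
 G(\chi):=\int_{[-\alpha,0]}\chi(u)\,\nu(du),
\end{align*}
and $G^2(\chi):=(G(\chi))^2$. Segments are denoted by $x_t(u):=x(t+u)$ for
$u\in[-\alpha,0]$. Given $\phi\in C[-\alpha,0]$, let $x=x(\cdot,\phi)$ be the
unique solution of the deterministic equation
\begin{align}\label{eq.det}
 \dot x(t)=F(x_t)\quad\text{for }t\ge0,\qquad x_0=\phi.
\end{align}
Its {\em fundamental solution} $r$ vanishes on $(-\infty,0)$, is locally
absolutely continuous on $\Rp=[0,\infty)$, and satisfies $r(0)=1$ and
$\dot r(t)=F(r_t)$ for almost all $t\ge0$; see Diekmann et
al~\cite[Chapter~I]{Die}.

Let $W$ be a Wiener process on a filtered probability space satisfying the
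usual conditions. Equation \eqref{eq.intro} now reads
\begin{align}\label{eq.stoch}
 dX(t)=F(X_t)\,dt+G(X_t)\,dW(t)\quad\text{for }t\ge0,\qquad X_0=\phi.
\end{align}
It has a unique continuous adapted solution, and
\begin{align}\label{eq.mom}
 E\sup_{-\alpha\le s\le t}\abs{X(s)}^2<\infty\qquad\text{for all }t\ge0;
\end{align}
see Mao~\cite[Chapter~5]{Mao}. We need two further facts. Both are known
(see \cite{RRG} and \cite{Die}, respectively), and both have short direct
proofs.

The first is the variation of constants formula. For fixed $t\ge0$,
integration by parts applied to $s\mapsto r(t-s)X(s)$ on $[0,t]$ gives
\begin{align*}
 X(t)=r(t)\phi(0)+\int_0^t r(t-s)\,dX(s)-\int_0^t F(r_{t-s})X(s)\,ds.
\end{align*}
Since $r$ vanishes on $(-\infty,0)$, we have for each $u\in[-\alpha,0]$
\begin{align*}
 \int_0^t r(t-s+u)X(s)\,ds=\int_0^t r(t-s)X(s+u)\ind_{\{s+u\ge0\}}\,ds.
\end{align*}
Integrating against $\mu(du)$, we see that all of the drift cancels except the
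part $\psi(s):=\int_{[-\alpha,-s)}\phi(s+u)\,\mu(du)$ contributed by the
initial function, where $\psi(s)=0$ for $s\ge\alpha$. Thus
\begin{align*}
 X(t)=r(t)\phi(0)+\int_0^t r(t-s)\psi(s)\,ds+\int_0^t r(t-s)G(X_s)\,dW(s).
\end{align*}
The special case $G=0$ is
\begin{align}\label{eq.x}
 x(t)=r(t)\phi(0)+\int_0^t r(t-s)\psi(s)\,ds,
\end{align}
and so in general
\begin{align}\label{eq.voc}
 X(t)=x(t)+\int_0^t r(t-s)G(X_s)\,dW(s)\qquad\text{for }t\ge0.
\end{align}

The second fact is that if $r\in L^2(\Rp)$, then there are $C,\gamma>0$ with
\begin{align}\label{eq.decay}
 \norm{x_t}_\infty+\norm{r_t}_\infty\le Ce^{-\gamma t}
 \qquad\text{for all }t\ge0.
\end{align}
Indeed, $\dot r\in L^2(\Rp)$ by Minkowski's inequality. Hence
$r^2(t)=1+2\int_0^t r\dot r\,ds$ has a limit, which must be zero. As
$\abs{\psi}\le\norm{\mu}_{TV}\norm{\phi}_\infty\ind_{[0,\alpha)}$, formula
\eqref{eq.x} shows that the operators $S(t)\phi:=x_t(\cdot,\phi)$ on
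$C[-\alpha,0]$ obey
\begin{align*}
 \norm{S(t)}\le(1+\alpha\norm{\mu}_{TV})\sup_{s\ge t-2\alpha}\abs{r(s)}.
\end{align*}
They are therefore uniformly bounded, and $\norm{S(t_0)}\le1/2$ for some
$t_0>0$. Uniqueness for \eqref{eq.det} gives $S(t+s)=S(t)S(s)$, so
$\norm{S(t)}$ decays exponentially. Finally, $r_\alpha$ is continuous and
$r_{\alpha+t}=S(t)r_\alpha$, which completes the proof of \eqref{eq.decay}.

For locally bounded Borel functions on $\Rp$ we write
$(k*a)(t):=\int_0^t k(s)a(t-s)\,ds$. Convolution powers are denoted by
$k^{*n}$, with $k^{*0}*a:=a$. Integrals without limits are over $\Rp$, and
$\norm{k}_1:=\int\abs{k}$. If $k$ is integrable and $a$ is bounded with a limit
$a(\infty)$ at infinity, then
\begin{align}\label{eq.conv}
 \norm{k*a}_\infty\le\norm{k}_1\norm{a}_\infty
 \qquad\text{and}\qquad
 \lim_{t\to\infty}(k*a)(t)=a(\infty)\int k,
\end{align}
the latter by dominated convergence.

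\section{Stability}

We begin with the two moment identities of \cite{AMR}. They involve the process
$Y(t):=G(X_t)$, whose mean square is locally bounded by \eqref{eq.mom}. Both
can be read off from one formula for the mixed moments of $X$.

\begin{theorem}\label{th.mom}
For every $t\ge0$,
\begin{align}
 E\abs{X(t)}^2&=x^2(t)+\int_0^t r^2(t-s)\,E\abs{Y(s)}^2\,ds,\label{eq.EX}\\
 E\abs{Y(t)}^2&=G^2(x_t)+\int_0^t G^2(r_{t-s})\,E\abs{Y(s)}^2\,ds.\label{eq.EY}
\end{align}
\end{theorem}

\begin{proof}
Because $r=0$ on $(-\infty,0)$ and $X=x$ on $[-\alpha,0]$, formula
\eqref{eq.voc} gives $X_t(u)=x_t(u)+\int_0^t r_{t-s}(u)Y(s)\,dW(s)$ almost
surely for each $u\in[-\alpha,0]$. The stochastic integral has mean zero, so
It\^o's isometry yields
\begin{align*}
 E[X_t(u)X_t(v)]=x_t(u)x_t(v)
 +\int_0^t r_{t-s}(u)\,r_{t-s}(v)\,E\abs{Y(s)}^2\,ds
\end{align*}
for $u,v\in[-\alpha,0]$. At $u=v=0$ this is \eqref{eq.EX}. Integration against
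$\nu(du)\,\nu(dv)$ gives \eqref{eq.EY}; the ordinary Fubini theorem applies by
\eqref{eq.mom}.
\end{proof}

We next determine the limit of the solution of an equation such as
\eqref{eq.EY}. The conclusions of the following lemma are classical, see
Feller~\cite[Chapter~XI]{Fel}. The point is that its second part follows from
its first.

\begin{lemma}\label{le.key}
Let $f,g,y\colon\Rp\to\R$ be locally bounded Borel functions with $y=f+g*y$,
and let $f$ have a finite limit $f(\infty)$.
\begin{enumerate}
\item[{\rm (i)}] If $\norm{g}_1<1$, then $y(t)\to f(\infty)/(1-\int g)$ as
$t\to\infty$.
\item[{\rm (ii)}] If $g$ is a right-continuous probability density with mean
$m<\infty$, and $f$ is integrable with $f(\infty)=0$, then
$y(t)\to m^{-1}\int f$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $f$ is bounded. Iterating the equation gives, for every $n\ge1$,
\begin{align}\label{eq.iter}
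 y=f_n+g^{*n}*y,\qquad\text{where }f_n:=\sum_{j=0}^{n-1}g^{*j}*f.
\end{align}

In case (i) we have
$\abs{(g^{*n}*y)(t)}\le\norm{g}_1^n\sup_{[0,t]}\abs{y}\to0$ as $n\to\infty$, so
$y=\sum_{j\ge0}g^{*j}*f$. By \eqref{eq.conv} the $j$th term is bounded by
$\norm{g}_1^j\norm{f}_\infty$ and tends to $f(\infty)(\int g)^j$. The series
converges uniformly, and we may sum the limits.

In case (ii) let $q(t):=1-\int_0^t g(s)\,ds$ for $t\ge0$ and $q(t):=0$ for
$t<0$. Then $0\le q\le1$ and $\int q=m>0$. Integrating $y-g*y=f$ over $[0,t]$
gives
\begin{align}\label{eq.cons}
 (q*y)(t)=\int_0^t f(s)\,ds.
\end{align}
Choose $L$ so large that $\int_L^\infty q<\int_0^L q$. By right-continuity,
$g\ge\delta\ind_{(t_1,t_2)}$ for some $\delta>0$ and $0\le t_1<t_2$. For
$n\ge2$ the function $\ind_{(t_1,t_2)}^{*n}$ is continuous and positive on
$(nt_1,nt_2)$. Fixing $n\ge 2$ with $n(t_2-t_1)>L$, we thus find $T\ge0$ and
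$\epsilon>0$ such that $g^{*n}\ge\epsilon$ on $[T,T+L]$. The kernel
\begin{align*}
 k(t):=g^{*n}(t)-\epsilon q(t-T)
\end{align*}
is non-negative on $[0,T+L]$, and $\abs{k(t)}\le g^{*n}(t)+\epsilon q(t-T)$
for $t>T+L$. Hence
\begin{align*}
 \norm{k}_1\le1-\epsilon\int_0^L q+\epsilon\int_L^\infty q<1,
 \qquad\text{while}\qquad \int k=1-\epsilon m.
\end{align*}
By \eqref{eq.iter} and \eqref{eq.cons},
\begin{align}\label{eq.new}
 y=a+k*y,\qquad\text{where }
 a(t):=f_n(t)+\epsilon\int_0^{\max\{t-T,0\}}f(s)\,ds.
\end{align}
Since $f_n(t)\to0$ by \eqref{eq.conv}, we have $a(\infty)=\epsilon\int f$.
Part (i), applied to \eqref{eq.new}, shows that
$y(t)\to(\epsilon\int f)/(\epsilon m)$.
\end{proof}

The threshold between the three regimes is expressed through the function
$G(r_\bullet)\colon s\mapsto G(r_s)$.

\begin{theorem}[Appleby, Mao and Riedle \cite{AMR}]\label{th.main}
Suppose that $r\in L^2(\Rp)$, and let $X$ solve \eqref{eq.stoch} with an
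arbitrary $\phi\in C[-\alpha,0]$.
\begin{enumerate}
\item[{\rm (a)}] If $\norm{G(r_\bullet)}_{L^2(\Rp)}<1$, then for some
$\kappa>0$
\begin{align*}
 \lim_{t\to\infty}e^{\kappa t}E\abs{X(t)}^2=0.
\end{align*}
\item[{\rm (b)}] If $\norm{G(r_\bullet)}_{L^2(\Rp)}=1$, then
\begin{align*}
 \lim_{t\to\infty}E\abs{X(t)}^2=
 \frac{\left(\int_0^\infty G^2(x_s)\,ds\right)
       \left(\int_0^\infty r^2(s)\,ds\right)}
      {\int_0^\infty sG^2(r_s)\,ds}<\infty.
\end{align*}
\item[{\rm (c)}] If $\norm{G(r_\bullet)}_{L^2(\Rp)}>1$, then exactly one
$\kappa>0$ satisfies $\int_0^\infty e^{-\kappa s}G^2(r_s)\,ds=1$, and
\begin{align*}
 \lim_{t\to\infty}e^{-\kappa t}E\abs{X(t)}^2=
 \frac{\left(\int_0^\infty e^{-\kappa s}G^2(x_s)\,ds\right)
       \left(\int_0^\infty e^{-\kappa s}r^2(s)\,ds\right)}
      {\int_0^\infty se^{-\kappa s}G^2(r_s)\,ds}<\infty.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
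By \eqref{eq.decay} the function
$\Lambda(\lambda):=\int_0^\infty e^{-\lambda s}G^2(r_s)\,ds$ is finite and
continuous on $(-2\gamma,\infty)$ and tends to zero at infinity. It is strictly
decreasing unless it vanishes identically, and
$\Lambda(0)=\norm{G(r_\bullet)}^2_{L^2(\Rp)}$. In case (a) choose
$\lambda=-\kappa\in(-2\gamma,0)$ with $\Lambda(\lambda)<1$. In case (b) take
$\lambda=0$. In case (c) take the unique $\lambda=\kappa>0$ with
$\Lambda(\lambda)=1$. Put
\begin{align*}
 y(t)&:=e^{-\lambda t}E\abs{Y(t)}^2, & f(t)&:=e^{-\lambda t}G^2(x_t),\\
 h(t)&:=e^{-\lambda t}r^2(t), & g(t)&:=e^{-\lambda t}G^2(r_t).
\end{align*}
Theorem~\ref{th.mom} then reads
\begin{align}\label{eq.weighted}
 y=f+g*y,\qquad
 e^{-\lambda t}E\abs{X(t)}^2=e^{-\lambda t}x^2(t)+(h*y)(t).
\end{align}
As $\lambda>-2\gamma$, the functions $f$, $g$, $h$ and $e^{-\lambda t}x^2(t)$
are bounded and decay exponentially. Moreover $g\ge0$ and
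$\int g=\Lambda(\lambda)$. Since $r$ is bounded and right-continuous on $\R$,
dominated convergence shows that $g$ is right-continuous.

Lemma~\ref{le.key} now gives $y(\infty)=0$ in case (a), and
$y(\infty)=\int f\big/\int sg(s)\,ds<\infty$ in cases (b) and (c). In particular
$y$ is bounded. By \eqref{eq.conv} and \eqref{eq.weighted},
\begin{align*}
 \lim_{t\to\infty}e^{-\lambda t}E\abs{X(t)}^2=y(\infty)\int h,
\end{align*}
which is the assertion in each of the three cases.
\end{proof}

As in \cite{AMR}, the three conditions are also necessary once deterministic
solutions have been excluded.

\begin{corr}
Suppose that $r\in L^2(\Rp)$ and that $X$ is not a version of $x$. Then
$\lim_{t\to\infty}E\abs{X(t)}^2$ is zero, positive and finite, or infinite, if
and only if $\norm{G(r_\bullet)}_{L^2(\Rp)}$ is less than, equal to, or greater
than one, respectively.
\end{corr}

\begin{proof}
The continuous function $t\mapsto G(x_t)$ is not identically zero, for otherwise
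$x$ would be the unique solution of \eqref{eq.stoch}. The limits in (b) and (c)
of Theorem~\ref{th.main} are therefore positive. The three cases are exhaustive
and their conclusions exclude one another.
\end{proof}

\begin{rem}
Equation \eqref{eq.new} also shows that the limits in (b) and (c) are approached
exponentially fast. Since $f$ and $g$ decay exponentially, so do $k$ and
$a-a(\infty)$. The function $z:=y-y(\infty)$ satisfies
\begin{align*}
 z(t)=a(t)-a(\infty)-y(\infty)\int_t^\infty k(s)\,ds+(k*z)(t).
\end{align*}
Multiply by $e^{\eta t}$, with $\eta>0$ so small that the forcing term still
tends to zero and $\int e^{\eta s}\abs{k(s)}\,ds<1$.
Lemma~\ref{le.key}(i) gives $e^{\eta t}z(t)\to0$. By \eqref{eq.weighted}, the
difference between $e^{-\lambda t}E\abs{X(t)}^2$ and its limit is
\begin{align*}
 e^{-\lambda t}x^2(t)+(h*z)(t)-y(\infty)\int_t^\infty h(s)\,ds,
\end{align*}
and each of these terms decays exponentially.
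\end{rem}

\begin{ex}
The subtraction can be carried out explicitly for
\begin{align*}
 dX(t)=-\tfrac{\beta}{2}X(t)\,dt+\sqrt{\beta}\,X(t-\alpha)\,dW(t)
 \qquad\text{for }t\ge0,
\end{align*}
with $\alpha,\beta>0$. Here
$g(t)=\beta e^{-\beta(t-\alpha)}\ind_{[\alpha,\infty)}(t)$ is a probability
density with mean $\alpha+1/\beta$, so we are in case (b). On $[0,\alpha)$ we
have $g=0$ and $q=1$, so $g\ge\epsilon q$ fails for every $\epsilon>0$. With
$n=1$, $T=\alpha$ and $\epsilon=\beta e^{-\alpha\beta}$, however,
\begin{align*}
 k(t)=\beta\big(e^{-\beta(t-\alpha)}-e^{-\alpha\beta}\big)
 \ind_{[\alpha,2\alpha]}(t),\qquad
 \norm{k}_1=1-(1+\alpha\beta)e^{-\alpha\beta}<1.
\end{align*}
The limit in Theorem~\ref{th.main} is
\begin{align*}
 \lim_{t\to\infty}E\abs{X(t)}^2
 =\frac{\phi^2(0)+\beta\int_{-\alpha}^0\phi^2(u)\,du}{1+\alpha\beta}.
\end{align*}
This agrees with It\^o's formula, by which
$E\abs{X(t)}^2+\beta\int_{t-\alpha}^tE\abs{X(s)}^2\,ds$ does not depend on $t$.
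\end{ex}

\end{document}
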